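\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\htop}{\operatorname{ht}}
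\newcommand{\supp}{\operatorname{supp}}
\newcommand{\St}{\operatorname{St}}

\title{Universal Scott-type inequalities for $h^*$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott's inequality and the theorem of Haase, Nill, and Payne bound the $h^*$-polynomial of a lattice polytope in terms of its degree and leading coefficient.
We prove inequalities of this type at every nonzero coefficient, with no assumption on the dimension or the degree.
If $h^*_m\ne0$, then
\[
 h^*_0+\cdots+h^*_{m-1}\le c_m\,(h^*_m+\cdots+h^*_{2m-1}),
\]
where $c_m$ depends only on $m$, and no term on the right can be omitted.
If also $h^*_j=0$ for $0<j<m-D$, we obtain a polynomial bound that depends only on $D$.
In particular, the normalized volume of a lattice polytope with $h^*$-polynomial $1+a_kt^k+\cdots+a_\ell t^\ell$ is bounded in terms of $a_\ell\ge1$ and $\ell-k$ alone.
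We also extend Stanley's inequality to every nonzero coefficient, and we show that the truncation of an $h^*$-polynomial in degree $k$ is again an $h^*$-polynomial whenever $h^*_{k+1}=\cdots=h^*_{2k-1}=0$.
\end{abstract}

\maketitle

\section{Introduction}

For a lattice polytope $\cP\subset\R^d$ of dimension $d$, the \emph{$h^*$-polynomial} $h^*_\cP(t)=\sum_jh^*_jt^j$ is defined by
\[
 h^*_\cP(t)=(1-t)^{d+1}\sum_{j\ge0}|j\cP\cap\Z^d|\,t^j.
\]
Its coefficients are nonnegative integers, $h^*_0=1$, and their sum is the normalized volume $\vol(\cP)$.
Its degree $s$ is called the \emph{degree} of $\cP$, and $h^*_s$ counts the interior lattice points of $(d+1-s)\cP$.
See \cite{BeckRobins} for background.

Several fundamental results say that the last coefficients of $h^*_\cP$ control the earlier ones.
Stanley \cite{Stanley} proved that $h^*_0+\cdots+h^*_i\le h^*_{s-i}+\cdots+h^*_s$.
For $s=2$, Scott's inequality states that $h^*_1\le3h^*_2+3$ unless $(h^*_1,h^*_2)=(7,1)$ \cite{Scott,Treutlein}.
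Haase, Nill, and Payne \cite{HNP} bounded $\vol(\cP)$ in terms of $s$ and $h^*_s$, as conjectured by Batyrev.
Recently, Tsuchiya \cite{Tsuchiya} proved $\vol(\cP)\le(2b+1)(k+\ell)$ for trinomials $1+at^k+bt^\ell$ with $k<\ell\le2k$.

All of these statements refer to the degree.
Inequalities that involve neither the degree nor the dimension are called \emph{universal}.
Nill conjectured that they exist, and Balletti and Higashitani \cite{BallettiHigashitani} found the first one: Scott's inequality holds whenever $h^*_2\ne0$ and $h^*_3=0$.
Our first theorem gives universal inequalities at every index.

\begin{theorem}\label{thm:linear}
Let $\cP$ be a lattice polytope, and let $m\ge1$ satisfy $h^*_m\ne0$.
Then the following hold.
\begin{enumerate}
\item For $0\le i\le m$, one has
\[
 h^*_0+\cdots+h^*_i\le h^*_{m-i}+\cdots+h^*_{m+i}.
\]
\item There is an explicit constant $c_m$, depending only on $m$, such that
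\[
 h^*_0+\cdots+h^*_{m-1}\le c_m\,(h^*_m+\cdots+h^*_{2m-1}).
\]
\end{enumerate}
\end{theorem}

For $m=s$, part (i) is Stanley's inequality, and part (ii) is a volume bound that follows quickly from \cite{HNP} and \cite{Pikhurko}.
The content of the theorem is that $m$ is arbitrary.
Both parts have optimal ranges of summation in the sense of Remark~\ref{rem:sharp}.
For $m=2$, Corollary~\ref{cor:scott} gives an explicit form that contains the inequality of Balletti and Higashitani.

The simplices of Zaks, Perles, and Wills \cite{ZPW} force $c_m$ to grow doubly exponentially.
Our second theorem shows that an initial run of zeros does not contribute to this growth.

\begin{theorem}\label{thm:shifted}
For every integer $D\ge1$, there are constants $C_D,E_D\ge1$ with the following property.
Let $\cP$ be a lattice polytope, and let $m\ge1$ satisfy
\[
 h^*_m\ne0,\qquad h^*_j=0\quad(0<j<m-D).
\]
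Then
\[
 h^*_0+\cdots+h^*_{m-1}\le C_D\,(h^*_m+\cdots+h^*_{2m-1})^{E_D}.
\]
\end{theorem}

Taking $m=s$, we find that the degree in Batyrev's conjecture can be replaced by the difference between the largest and the smallest positive exponent.

\begin{corollary}\label{cor:volume}
Let $\cP$ be a lattice polytope with
\[
 h^*_\cP(t)=1+a_kt^k+\cdots+a_{\ell-1}t^{\ell-1}+bt^\ell,\qquad b\ge1,\quad 1\le k\le\ell\le k+D.
\]
Then $\vol(\cP)\le(C_D+1)\,b^{E_D}$.
\end{corollary}

The bound of \cite{HNP} grows with $\ell$, whereas this one does not.
For trinomials, Tsuchiya obtained a bound depending only on $b$ when $2\le k<\ell\le2k$ and $(\ell-k)b>k$ \cite[Section~4]{Tsuchiya}.
Corollary~\ref{cor:volume} needs no such hypothesis and allows any number of terms.
However, its constants are not effective, and it does not replace the explicit trinomial bounds of \cite{Tsuchiya}.
The dependence on $D$ is necessary, since there are lattice polytopes with $h^*$-polynomial $1+(9k-2)t^k+t^{2k}$ for every power $k$ of $3$ \cite[Theorem~3.1]{HNT}.
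Example~\ref{ex:affine} shows that one cannot take $E_D=1$.

Our method also determines what happens before a long gap.

\begin{theorem}\label{thm:gap}
Let $k\ge1$, and let $\cP$ be a lattice polytope with $h^*_{k+1}=\cdots=h^*_{2k-1}=0$.
Then $h^*_0+h^*_1t+\cdots+h^*_kt^k$ is the $h^*$-polynomial of a lattice polytope.
\end{theorem}

Higashitani \cite{Higashitani} proved this for simplices under the additional hypothesis $h^*_{2k}=0$.
The case $k=2$ follows from \cite{BallettiHigashitani} and the known classification in degree two.
The gap cannot be shortened.
As an application, we characterize the $h^*$-polynomials whose exponents grow rapidly.

\begin{corollary}\label{cor:lacunary}
Let $k_1,\ldots,k_r$ and $a_1,\ldots,a_r$ be positive integers with $k_2>2k_1$ and $k_{i+1}\ge2k_i$ for $2\le i<r$.
Put $v_i=1+a_1+\cdots+a_i$.
Then $1+\sum_ia_it^{k_i}$ is the $h^*$-polynomial of a lattice polytope if and only if $v_i$ divides $v_{i+1}$ for all $i<r$.
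\end{corollary}

Thus a trinomial $1+at^k+bt^\ell$ with $\ell>2k$ occurs if and only if $a+1$ divides $b$.
This refines the inequality $a+1\le b$ of \cite[Theorem~1.1(i)]{Tsuchiya}.

The proofs interpret the partial sums $h^*_0+\cdots+h^*_j$ as dimensions of subspaces in a finite field extension, where a linear version of Kneser's addition theorem is available.
Kneser's theorem was introduced into Ehrhart theory by Stapledon \cite{Stapledon}, who applied it to the finite groups attached to simplices.
Related growth estimates for spanning polytopes were obtained from the uniform position principle by Hofscheier, Katth\"an, and Nill \cite{HKN}.

Section~\ref{sec:field} constructs the field extension and recalls the groups attached to simplices.
Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:gap} with its corollary in Section~\ref{sec:gap}.
Section~\ref{sec:shifted} proves Theorem~\ref{thm:shifted} and ends with an example and an open question.

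\section{Sublattices and field extensions}\label{sec:field}

Fix a $d$-dimensional lattice polytope $\cP\subset\R^d$, and put
\[
 \sigma_j=h^*_0+\cdots+h^*_j.
\]
Let $\cC\subset\R^{d+1}$ be the cone over $\cP\times\{1\}$.
The \emph{height} of a point of $\cC$ is its last coordinate.
We call a subgroup $\Lambda\le\Z^{d+1}$ \emph{admissible} if it contains every lattice point of $\cC$ of height one.
Such a subgroup has finite index.
We write $\cP_\Lambda$ for $\cP\times\{1\}$, regarded as a lattice polytope with respect to $\Lambda$.
For $j\ge1$, let $\Lambda_j$ be generated by the lattice points of $\cC$ of height at most $j$, and put $\cP_j=\cP_{\Lambda_j}$.

Let $R=\C[\cC\cap\Z^{d+1}]$ be the Ehrhart ring, with monomials $x^u$ graded by height.
It is Cohen--Macaulay \cite{Hochster}, and it is finite over the subalgebra generated by $R_1$.
Hence there are algebraically independent $\theta_0,\ldots,\theta_d\in R_1$ such that $R$ is a graded free module of finite rank over $S=\C[\theta_0,\ldots,\theta_d]$.
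A homogeneous basis has exactly $h^*_j$ elements of degree $j$.

Let $\Lambda$ be admissible.
For a coset $\gamma\in\Z^{d+1}/\Lambda$, let $R^\gamma$ be the span of the monomials $x^u$ with $u\in\cC\cap\gamma$.
Since $S\subseteq R^\Lambda$, each $R^\gamma$ is a direct summand of the graded $S$-module $R$, and hence is graded free.
Let $h_\gamma(t)$ be the polynomial whose $j$th coefficient counts the elements of degree $j$ in a homogeneous basis of $R^\gamma$.
Then
\begin{equation}\label{eq:cosets}
 h^*_\cP(t)=\sum_\gamma h_\gamma(t),\qquad h_\Lambda(t)=h^*_{\cP_\Lambda}(t).
\end{equation}
In particular, $h^*_i(\cP_j)\le h^*_i(\cP)$ for all $i$, with equality for $i\le j$.

Let $K$ be the fraction field of $S$.
The domain $L=K\otimes_SR$ is finite over $K$, so it is the fraction field of $R$.
Define
\[
 L^\gamma=KR^\gamma,\qquad A_j=K(R_0+\cdots+R_j).
\]
All dimensions below are over $K$ unless stated otherwise.
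For subspaces $A,B\subseteq L$, we write $AB$ for the span of the products $ab$ with $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:filtration}
Let $\Lambda$ be admissible.
\begin{enumerate}
\item One has $1\in A_j$, $\dim A_j=\sigma_j$, and $A_iA_j\subseteq A_{i+j}$.
\item One has $L=\bigoplus_\gamma L^\gamma$ and $A_j=\bigoplus_\gamma(A_j\cap L^\gamma)$.
Moreover, $L^\gamma\subseteq A_j$ if and only if $\deg h_\gamma\le j$.
\item The space $L^\Lambda$ is a field, and $L^\gamma=x^uL^\Lambda$ for every $u\in\cC\cap\gamma$.
In particular, $h_\gamma(1)=\vol(\cP_\Lambda)$.
\item For $j\ge1$, the subfield of $L$ generated by $A_j$ is $L^{\Lambda_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of homogeneous $S$-bases of the modules $R^\gamma$ is a $K$-basis of $L$.
Its elements of degree at most $j$ form a basis of $A_j$.
This gives (i) and (ii).
The domain $L^\Lambda$ is finite over $K$, hence a field.
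It contains $x^u$ for every $u\in\Lambda$, because $\cC\cap\Lambda$ generates $\Lambda$.
This proves (iii).
Finally, $A_j\subseteq L^{\Lambda_j}$, and $A_j$ contains $K$ and the monomials of a generating set of $\Lambda_j$.
This proves (iv).
\end{proof}

For a nonzero subspace $W\subseteq L$, the stabilizer $\St(W)=\{a\in L:aW\subseteq W\}$ is a subfield containing $K$.
Since $L/K$ is finite and separable, the following linear form of Kneser's theorem applies.

\begin{theorem}[Hou, Leung, and Xiang \cite{HLX}]\label{thm:kneser}
For nonzero subspaces $A,B\subseteq L$, one has
\[
 \dim AB\ge\dim A+\dim B-\dim\St(AB).
\]
\end{theorem}

Put $F=\St(AB)$.
Applying the theorem to $FA$ and $FB$, whose product is again $AB$, gives
\begin{equation}\label{eq:kneser}
 \dim AB\ge\dim FA+\dim FB-\dim F.
\end{equation}
We also note that, for every intermediate field $F$,
\begin{equation}\label{eq:two}
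 1\in A\not\subseteq F\quad\Longrightarrow\quad\dim FA\ge2\dim F,
\end{equation}
since $FA$ is then an $F$-vector space properly containing $F$.

We next recall the description of simplices by groups.
Let $\T=\R/\Z$, and let $\{t\}\in[0,1)$ be the representative of $t\in\T$.
For $x\in\T^n$, put
\[
 \htop(x)=\sum_{j=1}^n\{x_j\},\qquad \supp(x)=\{j:x_j\ne0\}.
\]
Then
\begin{equation}\label{eq:support}
 |\supp(x)|=\htop(x)+\htop(-x).
\end{equation}
The $h^*$-polynomials of $(n-1)$-dimensional lattice simplices are exactly the polynomials $\sum_{x\in G}t^{\htop(x)}$, where $G\le\T^n$ is a finite subgroup on which $\htop$ is integer-valued \cite[Section~2]{BatyrevHofscheier}.
Taking direct products of groups multiplies these polynomials.
A lattice polytope with $h^*_1=0$ has only $d+1$ lattice points, so it is a simplex.

\begin{example}\label{ex:chain}
Let $0=k_0<k_1<\cdots<k_r$, and let $1=v_0<v_1<\cdots<v_r$ be integers, each dividing the next.
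Let $G_i$ be the subgroup of order $v_i$ in $G=\Z/v_r\Z$.
For $1\le i\le r$, choose a homomorphism $\chi_i:G\to\T$ with kernel $G_{i-1}$.
Embed $G$ in $\T^{2k_r}$ by using the pair of coordinates $(\chi_i,-\chi_i)$ exactly $k_i-k_{i-1}$ times.
Every element of $G_i\setminus G_{i-1}$ then has height $k_i$.
Hence
\[
 1+\sum_{i=1}^r(v_i-v_{i-1})t^{k_i}
\]
is an $h^*$-polynomial.
In particular, so is every binomial $1+at^k$ with $a,k\ge1$.
\end{example}

\section{The linear inequalities}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
The case $i=m$ is trivial, so assume $i<m$.
Put $A=A_i$ and $B=A_{m-i-1}$.
We must show that
\[
 \dim A_{m+i}\ge\dim A+\dim B.
\]
Since $h^*_m\ne0$, there is an element $z\in A_m\setminus A_{m-1}$.
In particular, $z\notin AB$.
Put $W=A^2B$ and $F=\St(W)$.
Then $B\subseteq AB\subseteq W\subseteq A_{m+i}$.

Suppose first that $A\not\subseteq F$.
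The stabilizer of $FAB$ contains $F$ and stabilizes $A\cdot FAB=W$, so it equals $F$.
Two applications of \eqref{eq:kneser}, followed by \eqref{eq:two}, give
\[
 \begin{aligned}
 \dim W&\ge\dim FA+\dim FAB-\dim F\\
 &\ge2\dim FA+\dim FB-2\dim F\ \ge\ \dim A+\dim B.
 \end{aligned}
\]

Now suppose that $A\subseteq F$.
If $z\notin W$, then $zF\cap W=0$, because $W$ is an $F$-vector space.
Thus $A_{m+i}$ contains the direct sum $zA\oplus B$, as required.

If $z\in W$, choose a $K$-linear form $\lambda$ on $W$ with $\lambda(AB)=0$ and $\lambda(z)\ne0$.
For $a\in A$, the form $w\mapsto\lambda(aw)$ vanishes on $B$.
It is nonzero when $a\ne0$, since then $aW=W$.
Hence $A$ embeds in the dual of $W/B$, and $\dim W\ge\dim A+\dim B$.
\end{proof}

For part (ii), we show that slow growth of the partial sums forces a coarser lattice for which the degree is small.

\begin{proposition}\label{prop:reduction}
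Let $m\ge2$, and suppose that
\[
 h^*_m\ne0,\qquad h^*_m+\cdots+h^*_{2m-1}<\tfrac12\,\sigma_{m-1}.
\]
Then $\cQ=\cP_{m-1}$ satisfies $m\le\deg\cQ\le2m-2$.
Moreover, $h^*_i(\cQ)\le h^*_i(\cP)$ for all $i$, with equality for $i\le m$.
\end{proposition}

\begin{proof}
Put $A=A_{m-1}$ and $F=\St(A^2)$.
The hypothesis gives $\dim A^2\le\sigma_{2m-2}<\frac32\dim A$.
If $A\not\subseteq F$, then \eqref{eq:kneser} and \eqref{eq:two} yield
\[
 \dim A^2\ge2\dim FA-\dim F\ge\tfrac32\dim FA\ge\tfrac32\dim A,
\]
a contradiction.
Thus $A^2$ is a nonzero $F$-subspace of $F$, so $A^2=F$.
It follows that $A^2$ is the field generated by $A$.
By Lemma~\ref{lem:filtration}(iv),
\[
 L^{\Lambda_{m-1}}=A^2\subseteq A_{2m-2}.
\]
Lemma~\ref{lem:filtration}(ii) now gives $\deg\cQ\le2m-2$.

Suppose that some lattice point $u\in\cC$ of height $m$ lies outside $\Lambda_{m-1}$.
Then $A$ and $x^uA$ are subspaces of $A_{2m-1}$ lying in different summands $L^\gamma$.
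Hence $\sigma_{2m-1}\ge2\sigma_{m-1}$, contrary to the hypothesis.
Therefore $\Lambda_m=\Lambda_{m-1}$ and $\cQ=\cP_m$.
The assertions about the coefficients follow from \eqref{eq:cosets}, and $h^*_m(\cQ)\ne0$ gives $\deg\cQ\ge m$.
\end{proof}

It remains to bound the volume of $\cQ$.
The next lemma follows the proof of \cite[Theorem~4.1]{HNP}, with mixed volumes in place of coordinate widths.
For $s\ge1$, put
\[
 N_s=\frac{s^2+19s-4}{2},\qquad \kappa_s=N_s!\,(8N_s)^{N_s}\,15^{N_s2^{2N_s+1}}.
\]

\begin{lemma}\label{lem:top}
If $\cP$ has degree $s\ge1$, then $\vol(\cP)\le\kappa_sh^*_s$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.2]{HNP}, we may assume that $\cP$ is a Cayley sum
\[
 \cP=\operatorname{conv}\bigcup_{i=0}^r\cQ_i\times\{e_i\}\subset\R^q\times\R^r,\qquad q\le N_s.
\]
Here the $\cQ_i\subset\R^q$ are lattice polytopes, and $e_0,\ldots,e_r$ are the vertices of the standard simplex $\Delta_r$.
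Since $s\ge1$, we have $q\ge1$.

Choose an interior lattice point of $(d+1-s)\cP$.
The fibre of $(d+1-s)\cP\to\R^r$ through this point is $\cQ=\sum_i\lambda_i\cQ_i$ for some positive integers $\lambda_i$.
It has at least one and at most $h^*_s$ interior lattice points.
Writing $V$ for Euclidean volume in $\R^q$, Pikhurko's theorem \cite{Pikhurko} gives
\[
 V(\cQ)\le(8q)^q\,15^{q2^{2q+1}}h^*_s.
\]
By Minkowski's theorem on mixed volumes, $V(\sum_it_i\cQ_i)=\sum_{|\alpha|=q}u_\alpha t^\alpha$ with all $u_\alpha\ge0$.
In barycentric coordinates, the integral of $t^\alpha$ over $\Delta_r$ is $\alpha!/(q+r)!$.
Consequently,
\[
 \vol(\cP)=\sum_{|\alpha|=q}\alpha!\,u_\alpha\le q!\sum_{|\alpha|=q}u_\alpha\lambda^\alpha=q!\,V(\cQ)\le\kappa_sh^*_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(ii)]
For $m=1$, take $c_1=1$.
For $m\ge2$, take $c_m=\kappa_{2m-2}$, and put $b=h^*_m+\cdots+h^*_{2m-1}$.
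If $\sigma_{m-1}\le2b$, there is nothing to prove.
Otherwise, let $\cQ$ be as in Proposition~\ref{prop:reduction}.
Its degree lies between $m$ and $2m-2$, so its leading coefficient is at most $b$.
Lemma~\ref{lem:top} gives
\[
 \sigma_{m-1}\le\vol(\cQ)\le\kappa_{2m-2}\,b.\qedhere
\]
\end{proof}

For $m=2$, known results on the spanning polytope $\cP_1$ give a more precise statement.

\begin{corollary}\label{cor:scott}
Every lattice polytope with $h^*_2\ne0$ satisfies
\[
 h^*_1\le3h^*_2+3,\qquad\text{or}\qquad(h^*_1,h^*_2)=(7,1),\qquad\text{or}\qquad h^*_1<h^*_2+h^*_3.
\]
\end{corollary}

\begin{proof}
Recall that $h^*_1(\cP_1)=h^*_1$ and $h^*_2(\cP_1)\le h^*_2$.
If $\deg\cP_1\ge3$, then $h^*_1\le h^*_2$ by \cite[Corollary~1.6]{HKN}.
If $\deg\cP_1=2$, then Scott's inequality for $\cP_1$ \cite{Treutlein} gives one of the first two alternatives.
If $\deg\cP_1\le1$, then $\cC$ has a lattice point $u\notin\Lambda_1$ of height two.
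Thus $A_3$ contains $A_1\oplus x^uA_1$, and $h^*_2+h^*_3\ge1+h^*_1$.
\end{proof}

\begin{remark}\label{rem:sharp}
By Example~\ref{ex:chain}, the product $(1+at^i)(1+t^m)$ is an $h^*$-polynomial for all $a\ge1$ and $1\le i<m$.
For $m>2i$, it attains equality in Theorem~\ref{thm:linear}(i).
Letting $a\to\infty$, we see that the term $h^*_{m+i}$ cannot be omitted from the right side of Theorem~\ref{thm:linear}(ii), whatever the constant.
For $m\ge2$, the polynomials $1+at+(a+1)t^m$ show the same for the term $h^*_m$.
\end{remark}

\section{Gaps in \texorpdfstring{$h^*$}{h*}-polynomials}\label{sec:gap}

Apart from one binomial case, the truncation in Theorem~\ref{thm:gap} is realized by $\cP$ itself with respect to a coarser lattice.

\begin{proposition}\label{prop:gap}
Let $k\ge1$, and assume $h^*_{k+1}=\cdots=h^*_{2k-1}=0$.
Suppose that $h^*_{2k}=0$, or that $h^*_j\ne0$ for some $0<j<k$.
Then
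\[
 h^*_{\cP_k}(t)=h^*_0+h^*_1t+\cdots+h^*_kt^k.
\]
\end{proposition}

\begin{proof}
It suffices to show that $A_k^2\subseteq A_k$.
Indeed, $A_k$ is then a field, so Lemma~\ref{lem:filtration} gives $A_k=L^{\Lambda_k}$ and $\deg\cP_k\le k$.
If $h^*_{2k}=0$, then $A_k^2\subseteq A_{2k}=A_k$.

Suppose now that $h^*_j\ne0$ for some $0<j<k$.
Put $\Lambda=\Lambda_{k-1}$ and $v=\vol(\cP_\Lambda)$, so that $v\ge2$.
Since $A_{k-1}A_k\subseteq A_{2k-1}=A_k$, the space $A_k$ is a vector space over the field generated by $A_{k-1}$, which is $L^\Lambda$.
By Lemma~\ref{lem:filtration}(ii) and (iii), there is a set $\Sigma$ of cosets of $\Lambda$ such that
\[
 A_{2k-1}=A_k=\bigoplus_{\gamma\in\Sigma}L^\gamma.
\]
If $\gamma\in\Sigma$, then $\deg h_\gamma\le k$, so $\cC\cap\gamma$ has a point of height at most $k$.
If $\gamma\notin\Sigma$, then $\cC\cap\gamma$ has no point of height less than $2k$.
We must show that $\Sigma$ is closed under addition.

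Suppose that $\gamma,\gamma'\in\Sigma$ and $\gamma+\gamma'\notin\Sigma$.
Then neither $\cC\cap\gamma$ nor $\cC\cap\gamma'$ has a point of height less than $k$.
Hence $h_\gamma(t)=h_{\gamma'}(t)=vt^k$, and each of these two sets has exactly $v$ points of height $k$.
In a torsion-free abelian group, the sum of two sets of size $v$ has at least $2v-1$ elements.
Thus $\cC\cap(\gamma+\gamma')$ has at least $2v-1$ points of height $2k$.
As it has no lower points, the number of these points is the coefficient of $t^{2k}$ in $h_{\gamma+\gamma'}$.
This coefficient is at most $h_{\gamma+\gamma'}(1)=v$, which contradicts $v\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If Proposition~\ref{prop:gap} does not apply, the truncation is $1+h^*_kt^k$.
This is an $h^*$-polynomial by Example~\ref{ex:chain}.
\end{proof}

For $k\ge2$, the $h^*$-polynomial $(1+at^{k-1})(1+t^k)$ satisfies $h^*_{k+1}=\cdots=h^*_{2k-2}=0$.
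By Lemma~\ref{lem:top}, its truncation $1+at^{k-1}+t^k$ is not an $h^*$-polynomial when $a$ is large.
Thus the gap in Theorem~\ref{thm:gap} has the smallest possible length.

\begin{proof}[Proof of Corollary~\ref{cor:lacunary}]
Sufficiency is Example~\ref{ex:chain}.
Conversely, suppose that $\cP$ has the given $h^*$-polynomial.
Proposition~\ref{prop:gap} applies with $k=k_i$ for every $i$, because $h^*_{2k_1}=0$ and $h^*_{k_1}\ne0$.
Hence $v_i=\vol(\cP_{k_i})$, and $v_{i+1}/v_i$ is the index of $\Lambda_{k_i}$ in $\Lambda_{k_{i+1}}$.
\end{proof}

\section{The case \texorpdfstring{$h^*_1=0$}{h*1=0}}\label{sec:shifted}

Proposition~\ref{prop:reduction} will reduce Theorem~\ref{thm:shifted} to the following statement.

\begin{proposition}\label{prop:group}
For every $D\ge1$, there are constants $C,E$ with the following property.
Let $G\le\T^n$ be a finite subgroup on which $\htop$ is integer-valued, and let $m\ge1$.
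Suppose that every nonzero element of $G$ has height at least $m-D$, that some element has height exactly $m$, and that at most $b$ elements have height at least $m$.
Then $|G|\le Cb^E$.
\end{proposition}

We need three lemmas.
The first is due to Tsuchiya.

\begin{lemma}[{\cite[Lemma~2.2]{Tsuchiya}}]\label{lem:avoid}
Let $G$ be a finite abelian group, and let $X\subseteq G$ be a nonempty union of subgroups.
Then $X$ contains a subgroup of index at most $|G\setminus X|+1$ in $G$.
\end{lemma}

The second says that almost all coordinates occur in opposite pairs when $\htop(x)-\htop(-x)$ is bounded.
It is an analogue for finite groups of a theorem on step functions due to Bell and Bober and, independently, to Bombieri and Bourgain (see \cite[Theorem~1.2]{BellBober}).
For $I\subseteq\{1,\ldots,n\}$, put $\htop_I(x)=\sum_{j\in I}\{x_j\}$.

\begin{lemma}\label{lem:pairing}
Let $D\ge1$, and let $G\le\T^n$ be a finite subgroup with $|\htop(x)-\htop(-x)|\le2D$ for all $x\in G$.
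Then there is a set $I$ of $O(D^6)$ coordinates such that
\begin{equation}\label{eq:core}
 \htop(x)=\htop_I(x)+\tfrac12\,|\supp(x)\setminus I|\qquad(x\in G).
\end{equation}
The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\chi_j:G\to\T$ be the $j$th coordinate.
Discard every $j$ with $2\chi_j=0$.
From the remaining indices, discard a maximal family of disjoint pairs $\{i,j\}$ with $\chi_i=-\chi_j$.
Let $I$ be what is left.
Then \eqref{eq:core} holds, and $\chi_i\ne-\chi_j$ for all $i,j\in I$.
We may assume that $I\ne\emptyset$.
Let $\|\cdot\|_2$ be the $L^2$-norm for the uniform probability measure on $G$.
Orthogonality of characters gives
\begin{equation}\label{eq:lower}
 \Bigl\|\sum_{j\in I}\sin2\pi\chi_j\Bigr\|_2^2=\tfrac12\,|\{(i,j)\in I^2:\chi_i=\chi_j\}|\ge\tfrac12|I|.
\end{equation}

Put $\psi(t)=\{t\}-\frac12$ for $t\ne0$, and $\psi(0)=0$.
By \eqref{eq:core},
\begin{equation}\label{eq:odd}
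 \Bigl|\sum_{j\in I}\psi(x_j)\Bigr|=\tfrac12\,|\htop(x)-\htop(-x)|\le D\qquad(x\in G).
\end{equation}
We now approximate the sine by dilates of $\psi$, following Davenport \cite{Davenport}.
Let
\[
 \psi_M(t)=-\frac1\pi\sum_{1\le l\le M}\frac{\sin2\pi lt}{l}\qquad(M\ge1)
\]
be the partial Fourier series of $\psi$.
The difference $\psi-\psi_M$ vanishes at $0$.
Elsewhere it is $O(\min\{1,(M\|t\|)^{-1}\})$, where $\|t\|$ is the distance from $t$ to $0$ in $\T$.
Averaging the square of this bound over a finite subgroup of $\T$, we obtain
\begin{equation}\label{eq:tail}
 \|\psi(\chi)-\psi_M(\chi)\|_2=O(M^{-1/2})
\end{equation}
for every homomorphism $\chi:G\to\T$.

Let $\mu$ be the M\"obius function, and let $Q\ge3$ be an integer.
M\"obius inversion gives
\[
 \begin{aligned}
 \sin2\pi t&=\sum_{cl\le Q^2}\frac{\mu(c)}{cl}\sin2\pi clt\\
 &=-\pi\sum_{c\le Q}\frac{\mu(c)}{c}\,\psi_{Q^2/c}(ct)
 +\sum_{l<Q}\frac1l\sum_{Q<c\le Q^2/l}\frac{\mu(c)}{c}\sin2\pi clt.
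 \end{aligned}
\]
Davenport's estimate \cite{Davenport} (see also \cite[Theorem~13.10]{IK}) states that, for each fixed $A>0$,
\[
 \sum_{c\le y}\mu(c)e^{2\pi ic\theta}=O\bigl(y(\log y)^{-A}\bigr)
\]
uniformly in $\theta\in\R$ and $y\ge2$.
With $A=4$, partial summation shows that each inner sum over $c>Q$ is $O((\log Q)^{-3})$.
Together with \eqref{eq:tail}, this yields
\[
 \Bigl\|\sin2\pi\chi_j+\pi\sum_{c\le Q}\frac{\mu(c)}{c}\,\psi(c\chi_j)\Bigr\|_2=O\bigl((\log Q)^{-2}\bigr).
\]
Sum over $j\in I$, apply \eqref{eq:odd} to the elements $cx$, and compare with \eqref{eq:lower}.
The result is
\[
 |I|^{1/2}=O\bigl(D\log Q+|I|(\log Q)^{-2}\bigr).
\]
Taking $Q=\lceil\exp(|I|^{1/3})\rceil$ gives $|I|^{1/6}=O(D)$.
\end{proof}

The third lemma rests on the equidistribution of Galois orbits of torsion points, which is an elementary case of Bilu's theorem \cite{Bilu}.
We include the argument.
Euler's function is denoted by $\phi$.

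\begin{lemma}\label{lem:generators}
For every $n\ge0$, there is $\delta_n>0$ with the following property.
If $\alpha\in\T^n$ has finite order and $\htop(\alpha)\in\frac12\Z$, then a proportion at least $\delta_n$ of the generators $\beta$ of $\langle\alpha\rangle$ satisfy $\htop(\beta)\ge\htop(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that this proportion tends to zero along a sequence $(\alpha_\nu)$.
Regard $\Z^n$ as the group of continuous homomorphisms $\T^n\to\T$.
By a diagonal argument, we may assume that for each $\xi\in\Z^n$, either $\xi(\alpha_\nu)$ is eventually constant or its order tends to infinity.
The elements $\xi$ of the first kind form a subgroup $\Xi$.
Let $Z_0\le\T^n$ be its annihilator.
Since $\Xi$ is finitely generated, we may assume that all $\alpha_\nu$ have the same image $\bar\alpha$ in $\T^n/Z_0$.

Let $Z$ be the union of those cosets of $Z_0$ that generate $\langle\bar\alpha\rangle$.
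Let $\lambda$ be the average of the Haar probability measures on these cosets, so that $Z$ is the support of $\lambda$.
Let $\lambda_\nu$ be the uniform probability measure on the generators of $\langle\alpha_\nu\rangle$.
These generators lie in $Z$.
The Fourier coefficient of $\lambda_\nu$ at $\xi$ is the normalized Ramanujan sum $\mu(q)/\phi(q)$, where $q$ is the order of $\xi(\alpha_\nu)$.
For $\xi\in\Xi$, it equals the coefficient of $\lambda$.
For $\xi\notin\Xi$, it tends to zero, and the coefficient of $\lambda$ is zero.
Hence $\lambda_\nu$ converges weakly to $\lambda$.

The homomorphism $(2,\ldots,2)$ vanishes at every $\alpha_\nu$, and hence on $Z$.
Thus $\htop$ takes values in $\frac12\Z$ on $Z$.
Let $h$ be its maximum there.
Since $\htop$ is lower semicontinuous, the set $\Omega=\{z\in\T^n:\htop(z)>h-\frac12\}$ is open.
It meets $Z$, so
\[
 \liminf_\nu\lambda_\nu(\Omega)\ge\lambda(\Omega)>0.
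\]
Every point of $\Omega\cap Z$ has height $h\ge\htop(\alpha_\nu)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Fix $x_0\in G$ of height $m$, and put
\[
 B=\{x\in G:\htop(x)\ge m\},\qquad X=\{x\in G:|\supp(x)|\le2m-2\}.
\]
If $x\in X$, then $\langle x\rangle\subseteq X$.
By \eqref{eq:support}, one has $G\setminus X\subseteq B\cup(-B)$.
Lemma~\ref{lem:avoid} therefore gives a subgroup $H\subseteq X$ with $[G:H]\le2b+1$.
Every nonzero element of $H$ has between $2m-2D$ and $2m-2$ nonzero coordinates.
In particular,
\begin{equation}\label{eq:narrow}
 |\supp(x)|-|\supp(y)|<2D\qquad(x,y\in H\setminus\{0\}).
\end{equation}
It suffices to bound $|H|$ by a polynomial in $b$ that depends only on $D$.
Let $e=e(D)$ be the bound on $|I|$ in Lemma~\ref{lem:pairing}, and put $\delta=\min\{\delta_0,\ldots,\delta_e\}$.

\smallskip
\noindent\emph{Step 1: an element of small order.}
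We claim that there are $x_1\in G$ and a set $I$ of at most $e$ coordinates such that $\htop_I(x_1)\in\frac12\Z$ and, for all $y\in G$,
\begin{equation}\label{eq:test}
 \supp(y)\supseteq\supp(x_1),\quad \htop_I(y)>\htop_I(x_1)-\tfrac12
 \quad\Longrightarrow\quad y\in B\cup(-B).
\end{equation}
If $X\ne G$, take $x_1\in G\setminus X$ and $I=\emptyset$.
If $X=G$, then \eqref{eq:support} shows that all nonzero elements have height between $m-D$ and $m+D$.
In this case, take $x_1=x_0$ and the set $I$ from Lemma~\ref{lem:pairing}.
By \eqref{eq:core}, we have $\htop_I(x_1)\in\frac12\Z$, and the hypotheses of \eqref{eq:test} imply $\htop(y)>m-\frac12$.
This proves the claim.

Let $M$ be the order of $x_1$, and let $\alpha$ be its projection to $\T^I$.
The generators of $\langle x_1\rangle$ all have the same support, and they map onto the generators of $\langle\alpha\rangle$ with fibres of equal size.
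Lemma~\ref{lem:generators} and \eqref{eq:test} give $\delta\phi(M)\le2b$.
The elementary inequality $M\le2\phi(M)^2$ now yields
\begin{equation}\label{eq:M}
 M\le8b^2/\delta^2.
\end{equation}

\smallskip
\noindent\emph{Step 2: the exponent of $H$.}
Put $\rho=2(e+1)M$ and $T=2b\rho^e$.
We show that the exponent $N$ of $H$ satisfies
\begin{equation}\label{eq:N}
 N\le(MT)^{2D}.
\end{equation}
Suppose not, and start with an element $z\in H$ of order $N$.
As long as possible, replace $z$ by a multiple $cMz$ with $1\le c\le T$ that has strictly smaller support.
Each replacement divides the order by at most $MT$, so the first $2D$ replacements would produce nonzero elements.
By \eqref{eq:narrow}, the process must stop earlier.
We obtain $z\ne0$ with
\begin{equation}\label{eq:stable}
 \supp(cMz)=\supp(z)\qquad(1\le c\le T).
\end{equation}
In particular, the elements $cz$ with $0\le c\le T$ are distinct.

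We now use the pigeonhole principle, as in \cite{LagariasZiegler}.
Divide $\T^I$ into $\rho^{|I|}$ half-open boxes of side $1/\rho$.
One box contains the projection of $cz$ for at least $2b+1$ values $c\in\{0,\ldots,T\}$.
Subtracting the smallest of these values, we find $2b+1$ values $c\in\{0,\ldots,T\}$ with
\[
 \|cz_j\|<1/\rho\qquad(j\in I).
\]
Fix such a $c$, and put $y=x_1+cz$.

If $(x_1)_j\ne0$ and $y_j=0$, then $cz_j\ne0$ and $cMz_j=0$, contrary to \eqref{eq:stable}.
Thus $\supp(y)\supseteq\supp(x_1)$.
Every nonzero coordinate of $x_1$ has its representative in $[1/M,1-1/M]$.
Hence $\{y_j\}>\{(x_1)_j\}-1/\rho$ for all $j\in I$, and
\[
 \htop_I(y)\ge\htop_I(x_1)-e/\rho>\htop_I(x_1)-\tfrac12.
\]
By \eqref{eq:test}, we have found $2b+1$ distinct elements of $B\cup(-B)$.
This contradiction proves \eqref{eq:N}.

\smallskip
\noindent\emph{Step 3: an elementary abelian subgroup.}
If $|H|\le N^{2D}$, we are done by \eqref{eq:M} and \eqref{eq:N}.
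Otherwise, $H$ cannot be generated by $2D$ elements.
Hence there is a prime $p\le N$ such that $V=\{x\in H:px=0\}$ has dimension greater than $2D$ over $\F_p$.
The coordinates span the dual space of $V$.
Choose a set $J$ of $2D$ coordinates that are linearly independent on $V$.

We claim that
\begin{equation}\label{eq:V}
 [H:V]=|pH|\le N^{2D}.
\end{equation}
The projection of $pH$ to $\T^J$ has at most $N^{2D}$ elements.
If \eqref{eq:V} fails, there is therefore an $x\in H$ such that $px$ is nonzero and vanishes on $J$.
By the choice of $J$, we can add an element of $V$ to $x$ so that $x_j\ne0$ for all $j\in J$.
This does not change $px$.
Then $|\supp(x)|\ge|\supp(px)|+2D$, contrary to \eqref{eq:narrow}.

\smallskip
\noindent\emph{Step 4: isolating $x_0$.}
Let
\[
 Y=\{y\in V\setminus\{0\}:x_0+y\in B\cup\{0\}\}.
\]
Since $x_0\in B$, we have $|Y|\le b$.
Apply Lemma~\ref{lem:avoid} to the complement in $V$ of the set of nonzero multiples of elements of $Y$.
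It gives a subspace $U\le V$ with
\begin{equation}\label{eq:U}
 U\cap Y=\emptyset,\qquad [V:U]\le(p-1)b+1\le pb.
\end{equation}
Define $f(y)=\htop(x_0+y)$ for $y\in U$.
Then $f(0)=m$, and $m-D\le f(y)\le m-1$ for $y\ne0$.

Group the coordinates that do not vanish on $U$ according to their kernels.
This expresses $f$ as a constant plus a sum $\sum_Wf_W$, where $W$ runs over hyperplanes of $U$.
Here $f_W$ is a function on $U/W$ whose values differ by elements of $\frac1p\Z$.
For the uniform measure on $U$, the functions $f_W$ are pairwise independent.
Hence their variances add up to the variance of $f$, which is at most $D^2$.
A nonconstant $f_W$ has variance at least $p^{-4}$.
Thus at most $D^2p^4$ of the $f_W$ are nonconstant, and $f$ lies in the span of at most $D^2p^5$ complex characters of $U$, including the trivial one.

We finish with Delsarte's polynomial argument \cite{Delsarte}.
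The function
\[
 g=\prod_{i=m-D}^{m-1}(f-i)
\]
is a linear combination of at most $(D^2p^5)^D$ characters.
On the other hand, $g(0)=D!$ and $g$ vanishes elsewhere, so every character of $U$ occurs in $g$.
Therefore $|U|\le(D^2p^5)^D$.
Combining this with \eqref{eq:V} and \eqref{eq:U}, we obtain
\[
 |G|\le(2b+1)\,N^{2D}\cdot Nb\cdot(D^2N^5)^D.
\]
By \eqref{eq:M} and \eqref{eq:N}, the right side is at most $Cb^E$ for constants depending only on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Put $b=h^*_m+\cdots+h^*_{2m-1}$.
If $m\le D+1$, the assertion follows from Theorem~\ref{thm:linear}(ii).
Assume $m\ge D+2$, so that $h^*_1=0$.
We may also assume $\sigma_{m-1}>2b$.

Let $\cQ$ be as in Proposition~\ref{prop:reduction}.
It is a simplex, because $h^*_1(\cQ)=0$.
Let $G$ be its group.
Since $h^*_\cQ$ agrees with $h^*_\cP$ up to degree $m$, every nonzero element of $G$ has height at least $m-D$, and some element has height $m$.
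Since $\deg\cQ\le2m-2$, at most $b$ elements have height at least $m$.
Proposition~\ref{prop:group} gives
\[
 \sigma_{m-1}\le\vol(\cQ)=|G|\le Cb^E.\qedhere
\]
\end{proof}

Corollary~\ref{cor:volume} is the case $m=\ell$.
The following example shows that the bound cannot be linear in $b$, even for trinomials with consecutive exponents.

\begin{example}\label{ex:affine}
Let $p$ be a prime, and choose $p$ of the $p+1$ lines through the origin of $G=\F_p^2$.
For each chosen line, take a homomorphism $\chi:G\to\T$ with that kernel, and use $\chi$ and $-\chi$ as coordinates.
A nonzero element has height $p-1$ if it lies on a chosen line, and height $p$ otherwise.
The resulting simplex $\Delta$ satisfies
\[
 h^*_\Delta(t)=1+p(p-1)t^{p-1}+(p-1)t^p.
\]
Here $D=1$, $b=p-1$, and $\vol(\Delta)=(b+1)^2$.
Hence $E_D\ge2$ for every $D\ge1$.
\end{example}

The number of terms in Corollary~\ref{cor:volume} is at most $D+2$, but our constants depend on $D$ and not merely on that number.
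We have not been able to decide whether Tsuchiya's trinomial bound has the following extension.

\begin{question}
For each $r$, is there a constant $c(r)$ such that
\[
 \vol(\cP)\le c(r)\,h^*_s\,s^{c(r)}
\]
for every lattice polytope $\cP$ of degree $s\ge1$ whose $h^*$-polynomial has at most $r$ nonzero terms?
\end{question}

\end{document}
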